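# Self-calibrated endoscopic imaging of quantum gases at any optical depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the core-to-core coupling of a fiber bundle can be removed exactly from absorption images, with no known object and no calibration optics at the input end. Each cloud is imaged on resonance and half a linewidth away, and the Beer–Lambert law ties the two frames by a quadratic identity. We prove that only readouts free of cross-talk satisfy it. For any invertible link with $N$ channels, $N+1$ unknown clouds determine these readouts, which is optimal up to a factor of about two. A single frame then gives the column density without bias from the bundle, at any optical depth. We give an explicit algorithm that converges under photon shot noise, and a criterion that bounds the remaining error.

**OCIS codes:** (020.1475) Bose-Einstein condensates; (110.2350) Fiber optics imaging; (170.2150) Endoscopic imaging.

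## 1. Introduction

Many cold-atom experiments run inside magnetic shields or cryostats, where every optical port weakens the isolation. A fiber bundle can carry an absorption image out through a millimeter-sized hole. Benedicto-Orenes *et al.* [1] demonstrated this for quantum gases. They found agreement with free-space images only up to an optical depth $\Omega_M\simeq0.7$, because light leaking between cores fills in the atomic shadow. They gave a criterion for estimating $\Omega_M$ and proposed to stay below it by detuning or saturating the probe. Correcting the distortion required a free-space comparison, which is unavailable once the shield is closed.

The general remedy is to measure the transmission matrix of the fiber [2]. Vitrant *et al.* [3] imaged cold atoms through a multimode fiber in this way. They calibrated it every week with a micromirror device on the atom side, and named the removal of this access as a goal. A recent treatment of bundles with cross-talk likewise projects known images on the input facet [4]. Methods that work from the output end use known reflectors at the tip [5–7]. Methods that exploit unknown fluorescent samples need a wavefront shaper [8,9]. All of these require something known or programmable in the optical path.

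In this work we show that unknown atomic clouds are enough. The probe is a fixed beam whose frequency is stepped by half a linewidth. The coupling may have any strength and range, and losses may differ from core to core. Every channel that could be read by linear processing of the image if the bundle were known can be read exactly without knowing it. There is then no threshold $\Omega_M$.

The closest earlier idea comes from quasar spectroscopy, where two lines with optical depths in the ratio 2:1 determine one unknown fraction of unabsorbed light [10,11]. We extend it from one unknown number to an arbitrary unknown linear optical system, including coherent ones. The linearization in our algorithm is borrowed from the constant-modulus algorithm of van der Veen and Paulraj [12]. Unlike independent component analysis [13], our calibration needs no statistical independence between channels and is exact after finitely many noiseless shots. We report no experiment or simulation.

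## 2. The imaging apparatus

We consider the geometry of Ref. [1]: the shadow of the cloud is imaged on the input facet, and the output facet on a camera. We divide the atomic plane into channels $l=1,\dots,N$, for instance the footprints of the cores that a cloud can cover. As in any pixel-by-pixel analysis, we take the cloud to be uniform over each channel. Its resonant optical depth there is $\Omega_l$, the column density times the resonant cross section. One further channel, $l=0$, collects all the light that never meets the atoms, so $\Omega_0=0$.

A weak probe with detuning $\Delta$ from a line of width $\Gamma$ has the amplitude transmission [14]

$$t_l=\exp\left[-\frac{\Omega_l}{2(1-2i\Delta/\Gamma)}\right].\tag{1}$$

Since the optics is linear, the mean dark-subtracted count of camera pixel $j$ is

$$I_j=\sum_{l,m=0}^{N}M^j_{lm}\,t_l\bar t_m .\tag{2}$$

The Hermitian matrices $M^j$ contain the profile and coherence of the probe, the losses, the mode mixing and the core-to-core coupling. They are entirely unknown. We assume only that they stay constant during a run and over a frequency step $\Gamma/2$. For rubidium this step is 3 MHz. In the bundle of Ref. [1] (length 67 cm, numerical aperture 0.35) the guided-mode delays spread over about 0.1 ns, so the step changes relative phases by about 2 mrad.

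We treat three detection schemes.

* **Direct.** The probe is coherent and the camera records intensity, as in Ref. [1].
* **Incoherent.** A moving diffuser makes the probe spatially incoherent. The $M^j$ are diagonal, and a frame is $A|t|^2$, where $A$ is an unknown real matrix and the square is taken entrywise.
* **Holographic.** A phase-referenced beam, counted in channel 0, is added on the camera outside the shield. Standard demodulation, which is linear in the counts, gives $At$ with $A$ an unknown complex matrix.

## 3. Endoscopic absorption imaging at any optical depth

The usual analysis takes the logarithm of the ratio between frames with and without atoms. Suppose that a fraction $f$ of the light on a pixel leaks in incoherently from channel 0. The result is then $-\ln[f+(1-f)e^{-\Omega}]$, which saturates at $-\ln f$. At every weak probe intensity, a perfect bundle viewing a thinner cloud would give the same frames. More information is needed.

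We therefore record two frames of the same cloud: $X$ at $\Delta=\Gamma/2$ and $Y$ at $\Delta=0$. We call this pair a shot, and we denote the frame without atoms by $R$. With $\zeta=(1+i)/4$, the product $t_l\bar t_m$ takes the value

$$v_{lm}=e^{-\zeta\Omega_l-\bar\zeta\Omega_m}\ \text{ in }X,\qquad e^{-(\Omega_l+\Omega_m)/2}=|v_{lm}|^2\ \text{ in }Y.\tag{3}$$

A readout is a weighted sum of pixels, $w\cdot I=\sum_jw_jI_j$. It acts on the cloud through the matrix $Q=\sum_jw_jM^j$. We call $w$ *pure* if $Q$ has a single nonzero entry and that entry is 1. By Eq. (3), a pure weight satisfies, for every cloud,

$$w\cdot R=1,\qquad V(w)\equiv w\cdot Y-|w\cdot X|^2=0.\tag{4}$$

These equations contain only measured quantities.

In the direct and incoherent schemes we use real weights. Then $Q$ is Hermitian, and a pure weight reads $|t_k|^2$ for one channel $k$. In the holographic scheme we apply complex weights to the demodulated frame, and a pure weight reads $t_k$. We call channel $k$ *readable* if it has a pure weight.

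The incoherent and holographic schemes share the form

$$R=A\mathbf 1,\qquad X=Av,\qquad Y=A|v|^2,\qquad v_l=e^{-\gamma\Omega_l},\tag{5}$$

with $\gamma=1/2$ and $\gamma=\zeta$ respectively. Here $w$ is pure when $q=A^{T}w$ is a standard basis vector $e_k$. All channels are readable exactly when the columns of $A$ are independent, which is also the condition for inverting a known $A$.

In the direct scheme, suppose that a window of at least $b^2$ pixels receives light from $b$ channels. Positive matrices of rank one span the $b^2$-dimensional space of Hermitian matrices. So, outside a set of couplings of measure zero, the $M^j$ span it too, and all $b$ channels are readable. Meeting this condition may require a larger output magnification than in Ref. [1].

We ask little of the calibration clouds. They are prepared independently, with $\Omega_l=\lambda G_l$ and $G_0=0$. Both the profile $G$ and the scale $\lambda>0$ are random and unknown. We assume that:

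1. the sums $G_l+G_m$ with $l\le m$ are almost surely distinct, so that the $G_l$ are distinct too;
2. given $G$, the scale $\lambda$ has a continuous distribution.

Gaussian thermal clouds qualify if their center and atom number have a joint probability density. Indeed, translates of a Gaussian are linearly independent and analytic, so a coincidence in condition 1 confines the center to a set of measure zero.

We repeatedly use one consequence. A sum $\sum_ic_ie^{-\lambda\mu_i}$ with distinct complex $\mu_i$, and with the $c_i$ not all zero, is a nonzero analytic function of $\lambda$. It has at most countably many zeros, so it almost surely does not vanish on a new cloud.

**Theorem 1.** *Fix any real linear space of weights, such as those supported in a window of pixels. Let $n$ be the real dimension of the affine space of matrices $Q$ that they produce subject to $w\cdot R=1$. With probability one, the solutions of Eq. (4) for $n+1$ noiseless shots are exactly the pure weights in this space.*

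*Proof.* We first show that a fixed $Q$ that is not pure almost surely fails on a new cloud. Fix $G$ and label the nonzero entries of $Q$ by $p=(l,m)$. The exponents

$$\mu_p=\tfrac14(G_l+G_m)+\tfrac i4(G_l-G_m)$$

are distinct, and

$$V=\sum_pQ_p\,e^{-2\lambda\operatorname{Re}\mu_p}-\sum_{p,p'}Q_p\bar Q_{p'}\,e^{-\lambda(\mu_p+\bar\mu_{p'})}.\tag{6}$$

Suppose that this vanishes for all $\lambda$.

Assume that the imaginary parts of the $\mu_p$ are not all equal. Take $p$ with the largest imaginary part and $p'$ with the smallest, breaking ties in both cases by the largest real part. The exponent $\mu_p+\bar\mu_{p'}$ is not real, and no other pair produces it. Its coefficient is nonzero, while the first sum has only real exponents. This is a contradiction.

Hence all imaginary parts agree, and the real parts $\alpha_p$ are distinct. The identity becomes

$$\sum_pQ_pe^{-2\lambda\alpha_p}=\Big|\sum_pQ_pe^{-\lambda\alpha_p}\Big|^2 .$$

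The right side is real, so every $Q_p$ is real. If there are two or more entries, let $\alpha_1<\alpha_2$ be the two smallest real parts. The exponent $\alpha_1+\alpha_2$ appears on the right with coefficient $2Q_1Q_2\neq0$. It lies strictly between $2\alpha_1$ and $2\alpha_2$, so it does not appear on the left. This is again a contradiction. Thus $Q$ has one nonzero entry, and $w\cdot R=1$ makes it 1. For every other $Q$, Eq. (6) is a nontrivial exponential sum, which proves the first claim.

We now treat all $Q$ at once by a standard dimension count (compare Ref. [15]). Let $Z_s$ be the set of admissible matrices that are not pure and satisfy Eq. (4) for the first $s$ shots. It is semialgebraic, and $\dim Z_0\le n$. We use two facts [16, Secs. 2.8–2.9]. A semialgebraic set is a finite union of connected semialgebraic analytic manifolds. A semialgebraic subset of such a manifold with empty interior has smaller dimension.

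Choose one point in each manifold of $Z_s$. The next cloud almost surely gives $V\ne0$ at all these points. On each manifold $|V|^2$ is then a nonzero analytic function, so its zero set has empty interior. Each shot therefore lowers the dimension by at least one, and $Z_{n+1}$ is empty. Finally, pure weights always satisfy Eq. (4). ∎

With real weights, a window of $P$ pixels needs at most $P$ shots, whatever the size of the bundle. The same shots serve all windows. In the incoherent scheme $n\le N$, so $N+1$ shots calibrate the whole link.

The same count holds in the holographic scheme. There the imaginary parts of Eq. (4) say that $\operatorname{Im}q$ is orthogonal to $\mathbf 1$ and to each vector $|v|^2$. Each shot almost surely raises the rank of these vectors until it reaches $N+1$. So $N$ shots force $q$ to be real, and Theorem 1 applies to real $q$ with $n\le N$.

This count is nearly optimal. For a general link of the form (5), *fewer than $N$ frames with atoms cannot calibrate it for single-frame imaging, even if the clouds are known.* To see this, choose $h\neq0$ such that $h\cdot\mathbf 1=0$ and $h\cdot y=0$ for the transmission vector $y$ of each calibration frame. The links $A$ and $A'=A(\mathbb 1+\eta\,e_1h^T)$ then give identical calibration data. Pick a resonant transmission vector $u$ with $h\cdot u\ne0$ and $0<u_l<1$ for $l\geq1$. For small real $c\neq0$, set

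$$\eta=\frac{c}{h\cdot u-ch_1}.$$

Then $A'(u-ce_1)=Au$, so two different clouds give the same frame. In the incoherent case $h$ is real, and $A'$ stays positive for small $c$ if $A$ is positive. Our protocol uses $2(N+1)$ frames, against this lower bound of $N$.

Theorem 1 leaves a system of quadratic equations. With more shots, it can be solved by linear algebra and without a starting guess. Take a window in the incoherent or holographic scheme. Discard redundant pixels, which are revealed by the span of the frames $X$, so that the $d$ remaining rows of $A$ are independent. Replace $ww^\dagger$ by an unknown $d\times d$ matrix $H$, real symmetric in the incoherent scheme and arbitrary complex otherwise. Each shot then gives one linear equation for $(w,H)$:

$$w\cdot Y=\sum_{i,j}H_{ij}X_i\bar X_j .\tag{7}$$

**Theorem 2.** *Let $w_k$ be the pure weights of the window. With probability one, the solutions of Eq. (7) for $d^2+d$ noiseless shots are exactly the combinations $\sum_kc_k\,(w_k,\,w_kw_k^\dagger)$. In particular, $H=H(w)$ is a linear function of $w$. If $X$ is any calibration frame, the $w_k$ are the eigenvectors of the map $w\mapsto H(w)\bar X$, normalized by $w\cdot R=1$.*

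*Proof.* Put $q=A^Tw$ and $K=A^TH\bar A$. Equation (7) reads

$$\sum_lq_l|v_l|^2=\sum_{l,m}K_{lm}v_l\bar v_m .$$

In the holographic scheme, different ordered pairs $(l,m)$ have different exponents. In the incoherent scheme, $K$ is symmetric and different unordered pairs have different exponents, by condition 1. So a fixed $(w,H)$ almost surely fails on a new cloud unless $K=\operatorname{diag}(q)$, in which case it never fails. As long as the solution space contains any other element, each shot almost surely lowers its dimension. There are at most $d^2+d$ unknowns, so only solutions with $K=\operatorname{diag}(q)$ remain.

Column $l$ of such a $K$ is $q_le_l$, and it lies in the range of $A^T$. Hence $q_l\ne0$ only for readable channels. Since $A^T$ is injective, $w=\sum_kq_kw_k$ and $H=\sum_kq_kw_kw_k^\dagger$. Conversely, all such combinations solve Eq. (7). Finally,

$$H(w_k)\bar X=w_k\,\overline{w_k\cdot X}=\bar v_k\,w_k .$$

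These eigenvalues are distinct because the $\Omega_k$ are. ∎

The direct scheme reduces to the incoherent one if a third frame $X_{1/2}$ is taken on resonance with half of the atoms, as in partial-transfer imaging [17]. Indeed,

$$w\cdot(X-X_{1/2})=\sum_{l\ne m}Q_{lm}\left(e^{-\lambda\mu_{lm}}-e^{-\lambda\operatorname{Re}\mu_{lm}}\right).$$

The non-real exponents are distinct, so this is a nontrivial exponential sum unless $Q$ is diagonal. For a window of $P$ pixels, setting it to zero for $P$ shots therefore almost surely leaves exactly the weights with diagonal $Q$. A basis of these acts as a set of incoherent pixels. Theorem 2 applies to them, since its proof does not use positivity of $A$.

Renumbering the channels changes no data, so their positions must be assigned separately. When all channels in Eq. (5) are readable, regressing the frames on the pure readouts gives the columns of $A$. If each channel is brightest at its own output core, this locates it. Otherwise a cloud can be swept across the field, which requires knowing its position but not its density.

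Photon shot noise does not impose an error floor on this algorithm. Write Eq. (7) as $z\cdot\Phi=0$, where $z=(w,H)$ and $\Phi=(Y,-X\otimes\bar X)$. For identically distributed shots, the solution space of Theorem 2 is the kernel of $\mathcal G=\mathbb E[\bar\Phi\Phi^T]$.

Assign each detected photon at random to one of four groups. For Poisson counts this gives, after rescaling, four unbiased copies of each frame that are independent given the cloud. Form

$$\Phi'=(Y^{(1)},-X^{(1)}\otimes\bar X^{(2)}),\qquad \Phi''=(Y^{(2)},-X^{(3)}\otimes\bar X^{(4)}).\tag{8}$$

Then $\mathbb E[\bar\Phi'\Phi''^{T}]=\mathcal G$ at any photon number. The Hermitian part of the average over $S$ shots estimates $\mathcal G$ with error $O(S^{-1/2})$ in probability. Its eigenvectors with eigenvalues below $S^{-1/4}$ estimate the kernel at the same rate, because the nonzero eigenvalues of $\mathcal G$ are separated from zero [18]. Redundant pixels are found in the same way from $\mathbb E[\bar XX^T]$.

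In the final eigenproblem we use the mean frame for $X$, and project the map back on the estimated space of weights. If the means $\mathbb Ev_k$ are distinct, the eigenvalues are simple, and the eigenvectors depend smoothly on the estimates. With $R$ averaged over as many frames, *the pure weights are therefore recovered with error $O(S^{-1/2})$ at a fixed dose per shot.*

We next give a criterion that bounds the error of any weight, however it was obtained. It uses the form (5) and one further assumption. Given the nominal profile of a shot, $v_1,\dots,v_N$ must fluctuate independently, as they do under Poissonian atom shot noise. Let $\xi_l$ be the deviation of $v_l$ from its mean at that profile, and define:

* $\kappa_l$, the rms error of the best approximation of $|\xi_l|^2$ by an affine function of $\operatorname{Re}\xi_l$ and $\operatorname{Im}\xi_l$;
* $\sigma_l^2=\mathbb E\xi_l^2$ in the incoherent scheme, and $\sigma_l^2=\mathbb E|\xi_l|^2-|\mathbb E\xi_l^2|$ in the holographic scheme.

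Let $\theta>0$ be a lower bound on all $\kappa_l$ and $\sigma_l^2$, for all nominal profiles. It depends on the atoms alone. For example, real $v_l$ uniform on intervals of length $L$ give $\theta=L^2/\sqrt{180}$.

**Theorem 3.** *Let $w\cdot R=1$ and $\epsilon=(\mathbb E|V(w)|^2)^{1/2}/\theta$. There is a channel $k\in\{0,\dots,N\}$ such that, for every transmission vector $y$ with $y_0=1$,*

$$|w\cdot Ay-y_k|\le2\epsilon\,\|\mathbf 1-y\|_2 .\tag{9}$$

The constant does not depend on the bundle or on $N$. The bound belongs to the same family as the stability theorems for approximately multiplicative functionals [19].

*Proof.* Indices run from 1 to $N$. At a fixed nominal profile,

$$V=\text{const}+\sum_lF_l(\xi_l)-\sum_{l<m}2\operatorname{Re}\big(q_l\bar q_m\xi_l\bar\xi_m\big).$$

Here $F_l$ is $q_l(1-\bar q_l)|\xi_l|^2$ plus an affine function of $\operatorname{Re}\xi_l$ and $\operatorname{Im}\xi_l$, centered to have mean zero. By independence, all these terms are mutually orthogonal. The mean square of $F_l$ is at least $|q_l|^2|1-q_l|^2\kappa_l^2$.

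In the holographic scheme, a pair term has mean square at least

$$2|q_lq_m|^2\left(\mathbb E|\xi_l|^2\,\mathbb E|\xi_m|^2-|\mathbb E\xi_l^2|\,|\mathbb E\xi_m^2|\right)\ge2|q_lq_m|^2\sigma_l^2\sigma_m^2 .$$

In the incoherent scheme it has mean square $4q_l^2q_m^2\sigma_l^2\sigma_m^2$. Averaging over profiles gives, in both cases,

$$\epsilon^2\ge\sum_l|q_l|^2|1-q_l|^2+2\sum_{l<m}|q_l|^2|q_m|^2 .$$

If all $|q_l|\le1/2$, the first sum is at least $\frac14\sum_l|q_l|^2$, and we take $k=0$. Otherwise we take $k$ with $|q_k|>1/2$. The terms containing $k$ then sum to at least $\frac14\sum_l|q_l-\delta_{lk}|^2$. In either case $\sum_l|q_l-\delta_{lk}|^2\le4\epsilon^2$. Since $w\cdot R=1$,

$$w\cdot Ay-y_k=\sum_l(q_l-\delta_{lk})(y_l-1),$$

and the Cauchy–Schwarz inequality gives Eq. (9). ∎

The quantity $\mathbb E|V|^2$ can be measured through the bundle. On fresh shots, and with $z=(w,ww^\dagger)$, the real part of $\overline{z\cdot\Phi'}\,(z\cdot\Phi'')$ estimates it without bias. The case $k=0$ describes a readout that sees only unshadowed light.

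Purity is a property of the optics, so a pure weight remains exact for any $t$. The calibration can thus use dilute clouds, for which Eq. (1) is accurate, and then be applied to dense ones. A single resonant frame gives

$$\Omega_k=-\ln(w_k\cdot Y)\ \ \text{(direct or incoherent)},\qquad \Omega_k=-2\ln(w_k\cdot Y)\ \ \text{(holographic)},\tag{10}$$

with the same atomic corrections as in free space [20].

Leaked light now contributes only noise. In terms of raw counts, the variance of the readout is $\sum_j|w_j|^2Y_j$. For a probe of $\mathcal N$ photons, the weights scale as $1/\mathcal N$, and the counts are at most a constant times $\mathcal N$ for every cloud. The error of the readout is therefore $O(\mathcal N^{-1/2})$. The accessible optical depth grows as $\ln\mathcal N$, as it does in free space, instead of saturating.

As an example, consider the simplest version of the mechanism reported in Ref. [1]: a locally uniform shadow contaminated by unshadowed light, so that $N=1$. In the incoherent scheme, $X/R=f+(1-f)v$ and $Y/R=f+(1-f)v^2$. One shot gives

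$$\Omega=-2\ln\frac{X-Y}{R-X}$$

for every $f<1$ and $\Omega>0$. This is the doublet formula of Refs. [10,11].

With the coherent probe of Ref. [1], the leak interferes with the signal and this formula no longer applies. Theorem 1 does, with $n=3$. Four pixels with independent $M^j$ and four clouds of unknown atom number leave exactly two solutions of Eq. (4). One reads the unshadowed light. The other reads $e^{-\Omega}$, with both the floor and the speckle removed.

## 4. Conclusions

We have shown that the column density measurable through a fiber bundle need not be capped by core-to-core coupling. Two frames of each of $N+1$ unknown clouds identify the exact readouts of any invertible link, and no method can use fewer than $N$ frames. The identification also holds for a coherent probe and an ordinary camera, wherever a linear readout exists. For incoherent and holographic detection, we have given an algorithm that converges under photon noise and a bound on the remaining cross-talk. No step requires a free-space image, a known reflector or a shaped probe.

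These results hold within Eqs. (1) and (2). They do not cover structure finer than a channel, rescattered light, changes of the cloud between its frames, or drifts of the bundle. The constant in the $S^{-1/2}$ rate, and the value of $\theta$, depend on how varied the calibration clouds are. Smooth clouds with only atom shot noise distinguish neighboring channels weakly, and may require many more shots than the noiseless counts. The number needed in a particular apparatus remains to be established experimentally.

## Data availability

No data were generated for this work.
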